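\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ccc}{\mathbf{c}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Ed}{\Ee^d}
\newcommand{\Ze}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\rk}{{\rm rk}}

\title{Sharp bounds for contact numbers of locally separable sphere packings\footnote{Mathematics Subject Classification: 52C17, 52C10, 05C35.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
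A packing of balls is totally separable if any two of its members are separated by a hyperplane that avoids the interiors of all members. It is locally separable if this is true of every subpacking formed by one ball and the balls touching it. Bezdek (Mathematika, 2021) showed that a locally separable packing of $n$ congruent balls in Euclidean $d$-space has at most $dn-a_dn^{(d-1)/d}$ touching pairs, where $a_d\to0$ as $d\to\infty$. We replace $a_d$ by the optimal coefficient $d$, and we obtain a refinement that is attained whenever $n=m^{d-l}(m+1)^l$. We also prove that in each dimension, for a set of integers $n$ of density one, the largest contact number is attained by a subset of the integer lattice. For all these $n$, this confirms Bezdek's conjecture that locally and totally separable packings have the same largest contact number.
\end{abstract}

\section{Introduction}

We work in the Euclidean space $\Ed$, $d\geq2$, with inner product $\langle\cdot,\cdot\rangle$, norm $\|\cdot\|$ and standard basis $\e_1,\dots,\e_d$. Packings consist of finitely many congruent balls, scaled to have unit diameter. The {\it contact graph} of a packing $\PP$ has the centers as vertices, and two centers are adjacent when their distance is $1$. Its number of edges is the {\it contact number} $c(\PP)$. Harborth \cite{Har} found the largest contact number of $n$ congruent disks. For higher dimensions see the survey \cite{BeKh}.

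Following G.~Fejes T\'oth and L.~Fejes T\'oth \cite{FeFe}, a packing is {\it totally separable}, or a {\it TS-packing}, if any two of its balls are separated by a hyperplane that meets the interior of none of its balls. Following Bezdek \cite{Be21}, it is {\it locally separable}, or an {\it LS-packing}, if every ball and its neighbors form a TS-packing. Write $c_{TS}(n,d)$ and $c_{LS}(n,d)$ for the largest contact numbers of $n$ balls in these two classes, and $c_{\Ze^d}(n)$ for the largest contact number when all centers lie in $\Ze^d$. Then
$$c_{\Ze^d}(n)\leq c_{TS}(n,d)\leq c_{LS}(n,d).$$
In the plane all three numbers equal $\lfloor2n-2\sqrt n\rfloor$ (\cite{BeSzSz}, \cite{Be21}). Bezdek, Szalkai and Szalkai \cite{BeSzSz} proved that $c_{TS}(n,3)\leq3n-1.346n^{2/3}$, and that $c_{TS}(n,d)\leq dn-\frac12d^{-\frac{d-1}2}n^{\frac{d-1}d}$ for $d\geq4$. The main theorem of \cite{Be21} states that for $d\geq3$,
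\begin{equation}\label{old}
c_{LS}(n,d)\leq\left\lfloor dn-\left(d^{-\frac{d-3}2}\hat\delta_d^{-\frac{d-1}d}\right)n^{\frac{d-1}d}\right\rfloor .
\end{equation}
Here $\hat\delta_d\geq2^{-d}$ is the largest density of a ball of radius $1$ in its Voronoi cell truncated at radius $\sqrt d$. The survey \cite{BeLa} records (\ref{old}) as the best known bound. The following was also proposed in \cite{Be21}.

\begin{conjecture}[Bezdek]\label{conj}
$c_{TS}(n,d)=c_{LS}(n,d)$ whenever $n,d\geq2$.
\end{conjecture}

Our first result is the optimal form of (\ref{old}).

\begin{theorem}\label{main}
Let $\PP$ be an LS-packing of $n>1$ congruent balls in $\Ed$, $d\geq2$. Put $m:=\lfloor n^{1/d}\rfloor$, and define the real number $0\leq\theta<d$ by $n=m^{d-\theta}(m+1)^\theta$. Then
\begin{equation}\label{new}
c(\PP)\leq\left\lfloor dn-\left(\frac{d-\theta}m+\frac\theta{m+1}\right)n\right\rfloor\leq\left\lfloor dn-dn^{\frac{d-1}d}\right\rfloor .
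\end{equation}
\end{theorem}

\begin{remark}
The coefficient of $n^{\frac{d-1}d}$ in (\ref{old}) tends to $0$ as $d\to\infty$. The coefficient $d$ in (\ref{new}) cannot be increased, as lattice cubes show. For $d=3$ we get $3n-3n^{2/3}$, in place of $3n-1.206n^{2/3}$ for LS-packings \cite{Be21} and $3n-1.346n^{2/3}$ for TS-packings \cite{BeSzSz}.
\end{remark}

A {\it $j$-dimensional pseudo-cube} is a number $m^{j-l}(m+1)^l$ with integers $m\geq1$ and $0\leq l<j$. If $\theta$ is an integer, then the lattice box with $d-\theta$ sides $m$ and $\theta$ sides $m+1$ attains the first bound in (\ref{new}).

\begin{corollary}\label{boxes}
If $n$ is a $d$-dimensional pseudo-cube, then $c_{\Ze^d}(n)=c_{TS}(n,d)=c_{LS}(n,d)$.
\end{corollary}

For other $n$, the bound (\ref{new}) may exceed $c_{\Ze^d}(n)$ by a quantity of order $n^{\frac{d-2}d}$. Our second result closes this gap for almost all $n$. Put $n_d:=n$. For $j=d,\dots,2$, let $Q_j\leq n_j<Q_j^+$ be consecutive $j$-dimensional pseudo-cubes, and put $n_{j-1}:=n_j-Q_j$. Call $n$ {\it $\varepsilon$-generic} if, at each step, the ratio $n_{j-1}/(Q_j^+-Q_j)$ differs by at least $\varepsilon$ from every fraction with denominator less than $d$.

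\begin{theorem}\label{exact}
Let $d\geq3$ and $\varepsilon>0$. For every sufficiently large $\varepsilon$-generic $n$,
$$c_{\Ze^d}(n)=c_{TS}(n,d)=c_{LS}(n,d).$$
Moreover, as $n\to\infty$ through $\varepsilon$-generic integers, every LS-packing of $n$ unit diameter balls with largest contact number has all but $o(n^{1/d})$ of its centers in an isometric copy of $\Ze^d$.
\end{theorem}

\begin{corollary}\label{density}
Fix $d\geq3$. Then $c_{\Ze^d}(n)=c_{TS}(n,d)=c_{LS}(n,d)$ for a set of integers $n$ of natural density one. Furthermore, $c_{LS}(n,d)=c_{\Ze^d}(n)+o(n^{\frac{d-2}d})$ as $n\to\infty$ through all integers.
\end{corollary}

We do not settle Conjecture~\ref{conj} for every $n$. For subsets of $\Ze^d$, the bound $dn-dn^{\frac{d-1}d}$ is well known (\cite{BoLe}, \cite{AgLa}, \cite{BeSzSz}). Our proof of Theorem~\ref{main} compares global and local subdifferentials, as Hamamuki \cite{Ham} did for rectangular grids, and as Petrache and Gomez \cite{PeGo} did for fixed periodic graphs by means of semidiscrete optimal transport. In our setting the edge directions change from vertex to vertex. We therefore transport the Gaussian measure, which is a product measure in every orthonormal frame, and we sharpen a case of Slepian's inequality \cite{Sl}. The count of paths that follows is related to the planar stratification method of Friedrich and Kreutz \cite{FrKr}. The remaining sections contain the proofs.

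\section{Proof of Theorem~\ref{main}}\label{sec2}

Call a set of unit vectors {\it obtuse} if their pairwise inner products are nonpositive. Call a graph on a finite set $V\subset\Ed$ {\it obtuse} if, for each $\x\in V$, the set $S_\x$ of unit vectors pointing from $\x$ to its neighbors is obtuse. Two touching balls are separated only by their common tangent hyperplane. Hence, as noted in \cite{Be21}, the contact graph of an LS-packing is obtuse. This section uses no other property of it. Write $\rk(\x)$ for the rank of $S_\x$.

A {\it circuit} is a minimal linearly dependent set. The first lemma is standard.

\begin{lemma}\label{circuits}
Every circuit $Z$ of an obtuse set $S$ satisfies a linear relation with positive coefficients and is orthogonal to $S\setminus Z$. Consequently, distinct circuits are disjoint, the rank of $S$ is $|S|$ minus the number of circuits, $|S|\leq2d$, and members of $S$ lying in an open linear half-space are linearly independent.
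\end{lemma}

\begin{proof}
Write the relation as an equality between positive combinations of two disjoint subsets of $Z$. The inner product of the two sides is nonpositive, so both vanish, and by minimality one subset is empty. Taking the inner product of the relation with a member of $S\setminus Z$ gives the orthogonality. The other statements follow, because a circuit has at least two members and cannot be split into two mutually orthogonal parts.
\end{proof}

Let $\gamma$ be the standard Gaussian measure, and let $\phi$ and $\Phi$ be the standard normal density and distribution function.

\begin{lemma}\label{gauss}
Let $\{\vv_0,\dots,\vv_l\}$ be obtuse, let $a_0\geq\dots\geq a_l$, and put $q_i:=\Phi(a_i)$ and $K:=\{\p\mid\langle\p,\vv_i\rangle\leq a_i\text{ for all }i\}$. Then $\gamma(K)\leq q_0\cdots q_l$. If the vectors form a circuit and $\gamma(K)>0$, then
\begin{equation}\label{circuit-bound}
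\gamma(K)\leq(q_0+q_1-1)q_2\cdots q_l .
\end{equation}
\end{lemma}

\begin{proof}
Regard $X_i:=\langle\p,\vv_i\rangle$ as random variables under $\gamma$. The variables $X_j-\langle\vv_j,\vv_i\rangle X_i$, $j\neq i$, are jointly independent of $X_i$. Hence
$$h_i(s):={\rm Prob}(X_j\leq a_j\text{ for all }j\neq i\mid X_i=s)$$
is nondecreasing, and so is its Gaussian mean over $(-\infty,a_i]$ as a function of $a_i$. Thus $R:=\gamma(K)/(q_0\cdots q_l)$ is nondecreasing in each $a_i$. Letting all $a_i\to\infty$ gives $R\leq1$, which is a case of Slepian's inequality.

With $r_i:=(1-q_i)/q_i$, inequality (\ref{circuit-bound}) reads $R\leq1-r_0r_1$. By monotonicity we may assume that $a_1=\dots=a_l$.

Suppose first that $a_1\leq0$. We have $\vv_0=-\sum_{i\geq1}\lambda_i\vv_i$ with $\lambda_i>0$, and $\sum\lambda_i\geq1$ by the triangle inequality. So the conditions $X_1,\dots,X_l\leq a_1$ imply $X_0\geq-a_1$, and in particular $a_0>-a_1$. The mean of $h_0$ over $[-a_1,a_0]$ is at most its mean over $[-a_1,\infty)$. That is,
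$$\frac{\gamma(K)}{q_0+q_1-1}\leq\frac{{\rm Prob}(X_1,\dots,X_l\leq a_1)}{q_1}\leq q_2\cdots q_l .$$

Now let all $a_i$ be positive. We prove $R\leq1-r_0r_1$ for every linearly dependent obtuse set, by induction on the number of nonorthogonal pairs. Let $Z$ be a circuit. If $Z=\{\vv_i,\vv_j\}$, then $X_j=-X_i$ is independent of the remaining variables, and so $R\leq1-r_ir_j\leq1-r_0r_1$.

Otherwise some $\vv_i\in Z$ is nonorthogonal to at least two other members of $Z$. Hence the span of $Z$ contains a plane $\Pi\ni\vv_i$ that is orthogonal to every $\vv_j$ orthogonal to $\vv_i$. The unit vectors $\vv\in\Pi$ with $\langle\vv,\vv_j\rangle\leq0$ for all $j\neq i$ form a closed arc with $\vv_i$ in its interior. Replacing $\vv_i$ by an endpoint of this arc gives a dependent obtuse set with fewer nonorthogonal pairs. So it suffices to show that, as $\vv_i$ moves along the arc, $\gamma(K)$ is largest at an endpoint.

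For $\eta>0$, let $w:\Pi\to(0,1)$ be the Gaussian average, in the directions orthogonal to $\Pi$, of $\prod_{j\neq i}\Phi((a_j-\langle\p,\vv_j\rangle)/\eta)$. This function is smooth with bounded derivatives. It is log-concave, since marginals of log-concave functions are log-concave \cite{Pr}. Moreover, $\partial_\vv w>0$ for every $\vv$ on the arc, because the numbers $\langle\vv,\vv_j\rangle$, $j\neq i$, are nonpositive and not all zero. Parametrize the arc by arc length as $\vv=\vv(t)$, put $a:=a_i$, and let $f(t)$ be the Gaussian integral of $w$ over the half-plane $\langle\p,\vv\rangle\leq a$. With $\chi(s):=w(a\vv+s\vv')$ we have
$$f'=-\phi(a)\int s\chi(s)\phi(s)\,ds,\qquad
f''=\phi(a)\int\left(s^2\partial_\vv w(a\vv+s\vv')-as\chi'(s)\right)\phi(s)\,ds .$$
Log-concavity gives $s\chi'(s)\leq s\chi(s)\chi'(0)/\chi(0)$. Since $a>0$, it follows that $f''>0$ wherever $f'=0$. Thus $f$ is largest at an endpoint, and letting $\eta\to0$ finishes the proof.
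\end{proof}

Let $G$ be an obtuse graph on $V$ with $n$ vertices and $e(G)$ edges, and let $\mu_\x$, $\x\in V$, be positive numbers with sum $1$. There is a function $u:V\to\mathbb R$ for which the cells
$$C_\x:=\{\p\mid\langle\p,\y-\x\rangle\leq u(\y)-u(\x)\text{ for all }\y\in V\}$$
satisfy $\gamma(C_\x)=\mu_\x$. We recall the usual argument (cf.\ \cite{AHA}). The functional
$$\int\max_\x(\langle\p,\x\rangle-u(\x))\,d\gamma(\p)+\sum_\x\mu_\x u(\x)$$
is unchanged when a constant is added to $u$, and it is at least $\sum\mu_\x u(\x)$ when $\min u=0$. So it has a minimum, at which its partial derivatives $\mu_\x-\gamma(C_\x)$ vanish.

For adjacent $\x,\y$ define the {\it slope} $a_{\x\y}:=(u(\y)-u(\x))/\|\y-\x\|=-a_{\y\x}$. Let $K_\x\supset C_\x$ be defined like $C_\x$, but with $\y$ running only over the neighbors of $\x$.

In every circuit of $S_\x$, pair two edges $\x\y,\x\z$ with the largest slopes, and give the pair the {\it weight} $\Phi(a_{\x\y})+\Phi(a_{\x\z})-1$. Give each unpaired edge $\x\y$ the weight $\Phi(a_{\x\y})$ at $\x$. This defines $\rk(\x)$ weights at $\x$. We add $d-\rk(\x)$ weights equal to $1$ and call the resulting list $t_{\x,1},\dots,t_{\x,d}$. By Lemma~\ref{circuits}, $\gamma(K_\x)$ factors over the circuits and the remaining part of $S_\x$. So by Lemma~\ref{gauss} all weights are positive, and
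\begin{equation}\label{product}
\mu_\x\leq\gamma(K_\x)\leq t_{\x,1}\cdots t_{\x,d}.
\end{equation}

The pairings split the edges of $G$ into trails. If a trail passes through $\y,\x,\z$ in this order, then its weight at $\x$ is $\Phi(a_{\x\z})-\Phi(a_{\y\x})>0$. So slopes increase along a trail, the pairings never close up, and the weights along each trail telescope to $1$. Regard each added weight as a trail without edges, and call all these trails {\it strings}. The strings visit each vertex $d$ times in total, and a string has one more visit than it has edges. Hence the number of strings is
\begin{equation}\label{strings}
D:=dn-e(G)=\sum_{\x\in V}\sum_{i=1}^dt_{\x,i}.
\end{equation}
For later use, suppose that $N$ vertices have rank $d$, and let $\mu$ tend to the uniform distribution on them. Then (\ref{product}), (\ref{strings}) and the inequality of arithmetic and geometric means give
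\begin{equation}\label{rank}
\sum_{\x\in V}\rk(\x)-e(G)\geq dN^{\frac{d-1}d}.
\end{equation}

Now take $\mu_\x=1/n$, and let $s_1,\dots,s_D$ be the numbers of visits of the strings, so that $\sum s_i=dn$. The product of the weights on the $i$th string is at most $s_i^{-s_i}$. Thus (\ref{product}) yields $\sum s_i\log s_i\leq n\log n$. By convexity, every positive integer $s$ satisfies
$$s\log s\geq s\log m+(s-m)(m+1)\log(1+1/m),$$
since equality holds at $s=m$ and $s=m+1$. Summing, and using $\log n=d\log m+\theta\log(1+1/m)$, we obtain $(dn-mD)(m+1)\leq\theta n$. Therefore
$$D\geq\left(\frac{d-\theta}m+\frac\theta{m+1}\right)n\geq dn^{\frac{d-1}d},$$
where the last step is the weighted inequality of means. This proves Theorem~\ref{main}.

\section{Proof of Theorem~\ref{exact}}

We show that an extremal packing is close to a $d$-dimensional lattice cube, with a $(d-1)$-dimensional cube on one facet, and so on down to dimension two. At that point the balls off the lattice are too few to affect the count.

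Put $P_j(m):=jm-c_{\Ze^j}(m)$, with $P_j(0)=0$ and $P_0=0$. Thus $P_1(m)=1$ for $m\geq1$. We use the solution of the lattice problem (\cite{AhBe}; for this form see \cite{AgLa}): the optimal subsets of $\Ze^j$ can be chosen nested; for a pseudo-cube the corresponding box is optimal; and if $j\geq2$ and $Q<Q^+$ are consecutive $j$-dimensional pseudo-cubes, then $Q^+-Q$ is a $(j-1)$-dimensional pseudo-cube and
\begin{equation}\label{rec}
P_j(Q+s)=P_j(Q)+P_{j-1}(s)\qquad(0\leq s\leq Q^+-Q).
\end{equation}
In particular $P_j$ is nondecreasing, and $0\leq P_j(m)-jm^{1-1/j}=O(m^{1-2/j})$ for $m\geq1$. Stacking nested optimal layers gives
\begin{equation}\label{stack}
P_j\Big(\sum_ta_t\Big)\leq\max_ta_t+\sum_tP_{j-1}(a_t).
\end{equation}

Consider any sequence of LS-packings of unit diameter balls, with center sets $V$, such that $n=|V|\to\infty$ through $\varepsilon$-generic integers and
$$D:=dn-c(\PP)\leq P_d(n).$$
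Put $k:=n^{1/d}$. It suffices to show that, along a subsequence and after isometries, $D\geq P_d(n)$ and $|V\setminus\Ze^d|=o(k)$. We pass to subsequences freely, and implied constants may depend on the sequence. By genericity we may assume that
$$n_j\sim(\beta_jk)^j,\qquad1=\beta_d>\beta_{d-1}>\dots>\beta_1>0,$$
and that no $(\beta_{j-1}/\beta_j)^{j-1}$ is a fraction with denominator less than $d$.

We record three estimates. For $j\geq2$, $m\sim(\beta k)^j$ with $\beta>0$, and $s=o(k^j)$, we have
\begin{equation}\label{slope}
P_j(m+s)-P_j(m)=(j-1+o(1))\frac s{\beta k}+O(k^{j-2}).
\end{equation}
Next,
\begin{equation}\label{lip}
P_j(n_j)-P_j(n_j-s)=O(s/k)\qquad(0\leq s\leq n_j).
\end{equation}
This follows by induction on $j$: for $s\leq n_{j-1}$ use (\ref{rec}), and otherwise $k^{j-2}=O(s/k)$. Finally, for $j\geq3$ put $\psi(s):=(j-1)s^{\frac{j-2}{j-1}}$, and put $\Psi_A(qA+s):=q\psi(A)+\psi(s)$ for $q\in\Ze$ and $0\leq s\leq A$. If $Q\sim(\beta k)^j$ is a $j$-dimensional pseudo-cube, $A=\beta^{j-1}$ and $s$ is bounded, then (\ref{rec}) gives
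\begin{equation}\label{fine}
P_j(Q+sk^{j-1})=P_j(Q)+(\Psi_A(s)+o(1))k^{j-2}.
\end{equation}
Since $\psi$ is strictly concave, every summable sequence $a_t\in[0,A]$ satisfies
\begin{equation}\label{concave}
\sum_t\psi(a_t)\geq\Psi_A\Big(\sum_ta_t\Big),\quad\text{with equality only if at most one $a_t$ lies in }(0,A).
\end{equation}

\begin{lemma}\label{start}
After an isometry, all but $o(n)$ points of $V$ belong to $\Ze^d$ and have norm $O(k)$.
\end{lemma}

\begin{proof}
Use the construction of Section~\ref{sec2} with $\mu_\x=1/n$, and put $\tau_\x:=\sum_it_{\x,i}$. Then $\tau_\x\geq d/k$, and $\sum\tau_\x=D\leq(d+\delta^3)k^{d-1}$ for some positive $\delta=o(1)$. Call $\x$ {\it balanced} if $\tau_\x\leq(1+\delta)d/k$. By (\ref{product}), a balanced vertex has all weights $(1+o(1))/k$, and $\gamma(K_\x)=(1+o(1))\gamma(C_\x)$. The sum of $\tau_\x$ over the unbalanced vertices is $O(\delta^2k^{d-1})$.

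Call a string {\it clean} if the sum of $\tau_\x$ over its visits to unbalanced vertices is at most $\delta$. Only $O(\delta k^{d-1})$ strings are not clean, and each string has $O(k)$ balanced visits. So all but $o(n)$ vertices are balanced and lie only on clean strings. Any $s$ consecutive visits of a clean string have total weight $s/k+o(1)$.

Suppose that $\tau_\x=o(1)$ and that the slopes at $\x$ are bounded below, as they are if $K_\x$ meets a fixed ball. Then all $d$ weights at $\x$ belong to pairs, so $S_\x$ has $d$ mutually orthogonal circuits. Thus $S_\x$ is a {\it frame}, meaning an orthonormal basis together with its negative, and $K_\x$ is a box. Denote its center by $\p_\x$. If this box meets a fixed ball, then its sides are comparable to the weights at $\x$.

Let $\x$ be such a vertex, with $K_\x$ in a fixed ball, and let $\y=\x+\vv$ be a neighbor with $\tau_\y=o(1)$. For $\p\in C_\x$ and every neighbor $\z$ of $\y$, the definition of $C_\x$ gives
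$$\langle\p,\z-\y\rangle\leq a_{\y\z}+(a_{\x\y}-\langle\p,\vv\rangle).$$
So the slopes at $\y$ are bounded below, $S_\y$ is a frame, and $\p$ is within $\sqrt d\,(a_{\x\y}-\langle\p,\vv\rangle)$ of $K_\y$. In particular, $\|\p_\x-\p_\y\|=O(\tau_\x+\tau_\y)$. Suppose that both vertices are balanced. Then every point of $K_\x$ is within $o(1/k)$ of $C_\x$, and likewise for $\y$. Hence the facets of $K_\x$ and $K_\y$ in the hyperplane $\langle\p,\vv\rangle=a_{\x\y}$ are at Hausdorff distance $o(1/k)$. It follows that $S_\x$ and $S_\y$ differ by $o(1)$, and that the component of $\p_\x-\p_\y$ orthogonal to $\vv$ is $o(1/k)$.

Fix $R$, and follow a clean string from a vertex $\x$ with $\|\p_\x\|\leq R$ in a direction $\vv\in S_\x$. By induction along the string, as long as its slope is at most $R$, it goes straight and the centers drift by only $o(1)$ orthogonally to $\vv$. Now let $R\to\infty$ sufficiently slowly. As each $C_\x$ has measure $1/n$, all but $o(n)$ vertices $\x$ satisfy
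\begin{equation}\label{line}
\x+s\vv\in V\quad\text{for all }\vv\in S_\x\text{ and all integers }0\leq s\leq(1-\Phi(\langle\p_\x,\vv\rangle)-o(1))k,
\end{equation}
and these points lie on clean strings through $\x$. Let $T_0$ be a set of $n-o(n)$ such vertices whose neighbors also have this property, with frames and centers differing from theirs by $o(1)$.

Let $\x\in T_0$, and let $\vv,\vv'\in S_\x$ be orthogonal. Both $\x+\vv$ and $\x+\vv'$ have a neighbor within $o(1)$ of $\x+\vv+\vv'$. In a packing these two neighbors must coincide, and the right angles force them to equal $\x+\vv+\vv'$. So the neighbors of $\x$ have exactly the frame $S_\x$. Applying (\ref{line}) to them, we find on each of the $d$ strings through $\x$ at least $(1-o(1))k$ vertices $\x+s\vv$ with frame $S_\x$.

By Markov's inequality there are sets $T_0\supset T_1\supset\dots\supset T_d$ of size $n-o(n)$ such that each string through a vertex of $T_{i+1}$ has only $o(k)$ vertices outside $T_i$. Start at a vertex of $T_d$ and move along the $d$ axes of its frame in turn. This reaches $(1-o(1))k^d$ distinct points of one cubic lattice, all within distance $O(k)$.
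\end{proof}

Call a vertex {\it good} if it and all its neighbors lie in $\Ze^d$, and {\it bad} otherwise. Let $W$ be the set of good vertices, and put $b:=n-|W|\leq(2d+1)|V\setminus\Ze^d|$. A {\it flat} is an affine subspace obtained by fixing some coordinates. Its {\it layers} are obtained by fixing one more. For a flat $F$ containing $e(F)$ edges, put
$$\Delta(F):=\sum_{\x\in V\cap F}d_F(\x)-e(F),$$
where $d_F(\x):=\dim F$ if $\x$ is good, and $d_F(\x)$ is the rank of the edges at $\x$ lying in $F$ if $\x$ is bad. Thus $\Delta(\Ed)\leq D$, and $\Delta$ vanishes on points.

\begin{lemma}\label{slicing}
Let $F$ be a $j$-dimensional flat with layers $F_t=F\cap\{x_i=t\}$, $t\in\mathbb R$. For every $s$,
\begin{equation}\label{slice}
\Delta(F)\geq|W\cap F_s|+\sum_t\Delta(F_t).
\end{equation}
If $\mathcal F$ is a possibly empty family of distinct translates of a proper subflat, all contained in $F$, then
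\begin{equation}\label{remove}
\Delta(F)\geq P_j\left(\left|(W\cap F)\setminus\textstyle\bigcup\mathcal F\right|\right)+\sum_{F'\in\mathcal F}\Delta(F').
\end{equation}
\end{lemma}

\begin{proof}
For $\x\in V\cap F_t$, let $l(\x)$ count the edge vectors $\vv$ at $\x$ in $F$ with $v_i(s-t)>0$. Every edge of $F$ not contained in a layer $F_t$ is counted at least once. These $l(\x)$ vectors, together with any independent set of edge vectors at $\x$ in $F_t$, lie in an open half-space. So Lemma~\ref{circuits} gives $d_F(\x)\geq d_{F_t}(\x)+l(\x)$ for bad $\x$. For good $\x$ this inequality is clear, and it is strict if $t=s$. Summing gives (\ref{slice}).

For (\ref{remove}), slice along a coordinate that is constant on the members of $\mathcal F$. Choose $s$ so that $F_s$ has the most good vertices outside $\bigcup\mathcal F$, and use induction on $j$ together with (\ref{stack}).
\end{proof}

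\begin{lemma}\label{cube}
Let $F$ be a flat of dimension $j\geq2$ with $|W\cap F|\sim(\beta k)^j$, $\beta>0$, and $\Delta(F)\leq(j+o(1))(\beta k)^{j-1}$. Suppose that all but $o(k^j)$ vertices in $F$ are good and lie in a set of diameter $O(k)$. Then, along a subsequence, $V\cap F$ differs in $o(k^j)$ points from an axis-parallel lattice cube.
\end{lemma}

\begin{proof}
Identify $F$ with $\Ee^j$, with the origin at a lattice point of the set mentioned. By iterating (\ref{slice}), the good vertices of $F$ lie on at most $\Delta(F)$ straight paths parallel to any given $\e_i$. So translation by $s\e_i$, $s\in\mathbb N$, changes $W\cap F$ in $O(sk^{j-1})+o(k^j)$ points. Take the unit cubes centered at the points of $W\cap F$ and scale their union by $1/k$. By the Kolmogorov--Riesz theorem, these sets converge in $L^1$, along a subsequence, to a bounded set $E$ of volume $\beta^j$.

Let $\xi:\Ee^j\to[0,1]^j$ be smooth and constant outside a compact set. For an edge $\x\y$ in $F$, choose independent signs $\sigma_i$, with $\sigma_i=1$ having probability $\xi_i((\x+\y)/(2k))$. Let $f_{\x\y}$ be the probability that $(\sigma_iy_i)_i$ precedes $(\sigma_ix_i)_i$ lexicographically. Then $f_{\x\y}+f_{\y\x}=1$, and so
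$$\Delta(F)=\sum_\x\Big(d_F(\x)-\sum_\y f_{\x\y}\Big).$$
For fixed signs, at most $d_F(\x)$ neighbors precede $\x$, by Lemma~\ref{circuits}. Hence each term is at least $-O(1/k)$. The term of a good vertex is at least
$$\sum_i\Big(\xi_i\big(\tfrac{\x+\e_i/2}k\big)-\xi_i\big(\tfrac{\x-\e_i/2}k\big)\Big).$$
In the limit, $\int_E{\rm div}\,\xi\leq j\beta^{j-1}$. Taking the supremum over $\xi$, we see that $E$ has finite perimeter and that $\int_{\partial^*E}\|\nu\|_1\leq2j\,{\rm vol}(E)^{1-1/j}$, where $\nu$ is the unit normal. Wulff's theorem asserts the reverse inequality, with equality only for axis-parallel cubes, up to null sets \cite{FoMu}. So $E$ is such a cube.
\end{proof}

A {\it $j$-tower} is a set $U=B_d\cup\dots\cup B_j$, where $B_l=I^l_1\times\dots\times I^l_l\times\{0\}^{d-l}$ and the $I^l_i$ are intervals of integers with $|I^l_i|\sim\beta_lk$. For $l>j$ we require that $I_i^{l-1}\subset I_i^l$ for $i<l$, that $\max I^l_l=-1$, and that $0\in I_l^{l+1}$ if $l<d$. Put $I_i:=I_i^{\max(i,j)}$.

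From now on, a {\it line} is an axis-parallel line through a lattice point. If a line parallel to $\e_i$ meets $U$, then it meets $U$ in an interval whose $i$th coordinates include $I_i$. For a set $X\subset\Ze^l$ spanning $e(X)$ unit distances, write $D_l(X):=l|X|-e(X)\geq P_l(|X|)$.

\begin{lemma}\label{few}
Let $2\leq j\leq d$, let $k^{j-1}\leq r=o(k^j)$, and let $U$ be a $j$-tower with $|V\triangle U|=O(r)$. Then the following hold.
\begin{enumerate}
\item[(a)] $D_d(U)\leq D+O(r/k)$.
\item[(b)] There is a point $\ccc\in I_1\times\dots\times I_d$ such that all but $O(r/k)$ lines are {\rm regular} in the following sense: if the line is parallel to $\e_i$, then each good vertex on it is joined, by a path of the contact graph along the line, to a point of $U$ with $i$th coordinate $c_i$.
\item[(c)] $b=o(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Step 1: orders and singular vertices.} Clearly $b=O(r)$. By averaging, choose $\ccc$ so that the {\it central slabs} $|x_i-c_i|\leq1$ contain only $O(r/k)$ points that are bad or lie in $V\triangle U$. Put $h(\x):=|\{i\mid x_i=c_i\}|$ for good $\x$, and $h(\x):=0$ for bad $\x$. Since $D_d(U)=\sum_i|U\cap\{x_i=c_i\}|$, we have $\sum h(\x)=D_d(U)+O(r/k)$.

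For a vector $\g$ with positive coordinates, order $V$ by the convex function $\sum g_i|x_i-c_i|$, breaking ties by adding a small generic linear function. We use two kinds of vectors $\g$. The first kind is a fixed set of $2d^2$ vectors, any $d$ of which are independent. The second kind consists of $\g^1,\dots,\g^d$, where $\g^i$ is so close to $\e_i$ that its order refines the order by $|x_i-c_i|$.

Let $s_\g(\x)$ be $d$ minus the number of lower neighbors of $\x$. By convexity and Lemma~\ref{circuits}, $s_\g\geq0$, and hence $s_\g\geq h$. As $\sum s_\g(\x)=D$, this proves (a). On the other hand, $D_d(U)\geq P_d(|U|)\geq D-O(r/k)$ by (\ref{lip}). Call $\x$ {\it singular} if it is a bad vertex in a central slab, or if $s_\g(\x)>h(\x)$ for one of our vectors $\g$. Then there are $O(r/k)$ singular vertices.

At a nonsingular bad vertex $\x$, all neighbors lie in the same open orthant about $\ccc$ as $\x$, and each order has $d$ lower neighbors. We claim that there is $\kappa=\kappa(d)>0$ such that at these vertices
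\begin{equation}\label{nondeg}
\max_{\vv\in S_\x}|\langle\vv,\z\rangle|\geq\kappa\quad\text{for every unit vector }\z.
\end{equation}
Indeed, after reflecting coordinates, $S_\x$ has at least $d$ members with $\langle\g,\vv\rangle\leq0$ for each $\g$ of the first kind. The obtuse sets with this property form a compact family. For each such set, some $\g$ is orthogonal to none of its at most $2d$ members, so the set spans $\Ed$ by Lemma~\ref{circuits}. Compactness gives (\ref{nondeg}).

\smallskip
{\it Step 2: tracks.} If $\x\y$ is an edge and each $y_i$ lies weakly between $c_i$ and $x_i$, then call the edge {\it monotone}, {\it inward} at $\x$ and {\it outward} at $\y$. All other edges are {\it mixed}; their ends are bad. The {\it support} of an edge $\x\y$ is $\{i\mid x_i\neq y_i\}$.

Let $\x$ be nonsingular, with $x_i\neq c_i$. By obtuseness, the inward edges at $\x$ have disjoint supports, and at most one outward edge vector $\vv$ has $i$ in its support. Such a $\vv$ is a linear combination of inward edge vectors, and so its support is a union of their supports. For good $\x$ this holds because $s_\g(\x)=h(\x)$. For bad $\x$, the lower edges for each $\g^l$ form a basis not containing $\vv$. So the other members of the unique circuit through $\vv$ are lower for every $\g^l$, which means that they are inward.

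An {\it $i$-track} is a maximal path that consists of monotone edges with $i$ in their support, is traversed outwards, and has no singular interior vertex. The previous paragraph gives the following facts.
\begin{itemize}
\item A monotone edge lies on exactly one $i$-track for each $i$ in its support.
\item An $i$-track starts at a singular vertex or at a good vertex with $x_i=c_i$.
\item Supports can only grow along a track.
\item Two tracks that share an edge stay together from there on. So sharing an edge is an equivalence relation, with classes of size at most $d$.
\end{itemize}

Call a line parallel to $\e_i$ {\it exceptional} if it contains a singular vertex, or if its point with $x_i=c_i$ lies in $V\triangle U$. There are $O(r/k)$ such lines. On any other line parallel to $\e_i$, a good vertex with $x_i\neq c_i$ has an inward edge along the line, and the $i$-track of this edge runs back along the line to $x_i=c_i$. This proves (b).

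\smallskip
{\it Step 3: standard edges.} Consider an $i$-track that starts on a nonexceptional line $\ell$ parallel to $\e_i$. Its {\it deviation} $w$ is the number of its bad vertices plus $|\ell\cap(W\triangle U)|$. No good vertex of $\ell$ lies beyond the initial straight part of the track, and all later vertices of the track are bad. Hence the last vertex of the straight part, and all later vertices, are within distance $2w$ of an end of $U\cap\ell$. The sum of these deviations is $O(r)$. The remaining $O(r/k)$ tracks are given infinite deviation.

Since $r=o(k^d)$, we can let $\omega\to\infty$ so slowly that $\omega^2\leq k$ and $(\omega^2r/k)^{\frac d{d-1}}=o(r)$. The number of finite deviations exceeding $t$ has integral $O(r)$ over $t>0$. So for some $t\in[k/\omega^2,k/\omega]$ this number is $O(M)$, where $M:=r/(t\log\omega)$. Note that
$$r/k\leq M,\qquad tM=o(r),\qquad M^{\frac d{d-1}}=o(r).$$
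Call a track, and each of its edges, {\it standard} if all tracks in its class have deviation at most $t$. There are $O(M)$ nonstandard tracks. Mixed edges count as nonstandard.

We claim that, for each $i$, the nonstandard edges with $i$ in their support are covered by $O(M)$ paths along which $x_i$ is monotone. For monotone edges take the nonstandard $i$-tracks. There are $O(r/k)$ edges with two singular ends. Any other mixed edge with $i$ in its support is ordered oppositely by $\g^i$ and some $\g^l$. Direct the edges on which these two orders disagree according to $\g^i$. The resulting digraph is acyclic. Its indegree equals its outdegree at every nonsingular vertex, because $s_{\g^i}=s_{\g^l}$ there. So it splits into $O(r/k)$ directed paths without singular interior vertices. Each is a single edge or stays in one orthant, so $x_i$ is monotone along it. This proves the claim.

\smallskip
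{\it Step 4: counting the vertices off the lattice.} Let $\Sigma_i$ be the union of the slabs $|x_i-z|\leq2t$, where $z$ runs over the $O(1)$ values of $x_i$ at which lines parallel to $\e_i$ end in $U$. Put $\Sigma:=\bigcup\Sigma_i$.

Let $\x\in(V\cap\Sigma)\setminus\Ze^d$ be nonsingular. We show that, for some $i$ with $\x\in\Sigma_i$, there is a nonstandard edge at $\x$ with $|v_i|\geq\kappa/2$. If $\x$ has no standard edge, then this follows from (\ref{nondeg}). Otherwise $\x$ lies on a standard track, after its straight part. So $\x$ has a standard inward edge whose support contains two indices $i,l$, and then $\x\in\Sigma_i\cap\Sigma_l$. Take a unit vector $\z$ in the span of $\e_i,\e_l$ orthogonal to this edge. By Step 2, $\z$ is orthogonal to all monotone edges at $\x$. So (\ref{nondeg}) gives a mixed edge with $|v_i|\geq\kappa/2$ or $|v_l|\geq\kappa/2$. By the claim of Step 3, it follows that $|(V\cap\Sigma)\setminus\Ze^d|=O(tM)=o(r)$.

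Let $H$ be the graph on $V\setminus\Sigma$ formed by the nonstandard edges. Mark the singular vertices, the starting points of nonstandard tracks, and the ends of nonstandard edges joining $V\setminus\Sigma$ to $\Sigma$. By Step 3, $O(M)$ vertices are marked. Outside $\Sigma$, standard tracks go straight and do not end. Deleting a pair of opposite edges at a vertex lowers its rank and its number of lower neighbors by one each. So the rank in $H$ of an unmarked vertex equals its number of lower neighbors in $H$, for any of our orders. Hence the left side of (\ref{rank}) for $H$ is $O(M)$, and $H$ has $O(M^{\frac d{d-1}})=o(r)$ vertices of rank $d$. Every unmarked vertex of $H$ off the lattice has no standard edge, and so has rank $d$ in $H$. Thus $|V\setminus\Ze^d|=o(r)$, which proves (c).
\end{proof}

\begin{lemma}\label{improve}
Under the hypotheses of Lemma~\ref{few}, the following hold along a subsequence.
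\begin{enumerate}
\item[(I)] If $r/k^{j-1}\to\infty$, then changing only $B_j$ gives a $j$-tower $U'$ with $|V\triangle U'|=o(r)$.
\item[(II)] If $r=k^{j-1}$ and $j\geq3$, then after a symmetry of $\Ze^d$ there is a $(j-1)$-tower $U'$ with $|V\triangle U'|=o(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the flat spanned by $B_j$, and put
$$A:=\beta_j^{j-1},\qquad\rho:=\beta_{j-1}^{j-1}<A,\qquad\lambda:=\frac{j-1}{\beta_j},\qquad\lambda':=\frac{j-2}{\beta_j}.$$
For $j\geq3$ we have $\psi(A)=\lambda A$ and $\psi'(A)=\lambda'$. In both cases, changing an argument of order $k^j$ by $o(r)$ changes $P_j$ by $o(r/k)$, by (\ref{slope}) or (\ref{fine}).

\smallskip
{\it Step 1: all but $o(r)$ points of $W\setminus U$ lie over a facet of $B_j$, that is, on a line in $F$ that meets $B_j$.} By Lemma~\ref{few}(b), only $O(r/k)$ lines contain a good vertex and miss $U$. Apply the Loomis--Whitney inequality \cite{LoWh} in each $j$-dimensional flat. It shows that $O((r/k)^{\frac j{j-1}})=o(r)$ points lie on $j$ of these lines. Any other $\x\in W\setminus U$ lies on at least $d-j+1$ lines that meet $U$.

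Let $l\geq j$ be least such that $x_{l+1}=\dots=x_d=0$. If $l>j$, then $\x$ lies outside the box $B_l\cup(B_l+\e_l)$, which contains $B_l,\dots,B_j$. So at most one line through $\x$ in the directions $\e_1,\dots,\e_l$ meets $U$, and at most $d-l+1$ lines do so in all. Hence $l=j$, and the assertion follows.

\smallskip
{\it Step 2: with $U_1:=U\setminus B_j$, we have}
\begin{equation}\label{reduce}
|(W\setminus F)\triangle U_1|=o(r),\qquad|W\cap F|=n_j+o(r),\qquad\Delta(F)\leq P_j(n_j)+o(r/k).
\end{equation}
This is clear for $j=d$, so let $j<d$. Put $N:=n-n_j$ and $s:=|W\setminus F|-N$. Then $|W\cap F|=n_j-s-b$, so $s=o(k^j)$. By (\ref{remove}) and (\ref{rec}),
\begin{equation}\label{exchange}
P_d(N+s)+P_j(n_j-s-b)\leq P_d(N+s)+\Delta(F)\leq P_d(N)+P_j(n_j).
\end{equation}
If $s\geq0$, then $P_d(N+s)=P_d(N)+P_j(s)$. So $s^{1-1/j}=O((s+b)/k)$ by (\ref{lip}), and $s=o(r)$.

Suppose instead that $-s$ is at least a fixed positive multiple of $r$. Let $Q\sim(\beta_{j+1}k)^j$ be the difference between $Q_{j+1}$ and the preceding pseudo-cube of dimension $j+1$. Then (\ref{exchange}) and (\ref{rec}) give
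$$P_j(Q+s)+P_j(n_j-s-b)\leq P_j(Q)+P_j(n_j).$$
If $-s/k^{j-1}\to\infty$, then this contradicts (\ref{slope}), since $\beta_j<\beta_{j+1}$. Otherwise we are in case (II), and we may assume that $-s/k^{j-1}\to a>0$. With $A':=\beta_{j+1}^{j-1}>A$ and an integer $q>a/A'$, (\ref{fine}) gives
$$\Psi_{A'}(qA'-a)+\Psi_A(\rho+a)\leq\Psi_{A'}(qA'+\rho).$$
The left side is the sum of $\psi$ over a list of numbers in $[0,A']$ with total $qA'+\rho$, fewer than $q$ of which equal $A'$. This contradicts (\ref{concave}). So $s=o(r)$, and the last two assertions of (\ref{reduce}) follow.

Next, $D_d(U)=D_d(U_1)+D_j(B_j)$ and $|B_j|=n_j+O(r)$. By Lemma~\ref{few}(a) and (\ref{lip}), $P_d(|U_1|)\leq P_d(N)+O(r/k)$. As $|U_1|=N+O(r)$, (\ref{rec}) now gives $|U_1|\leq N+o(r)$. Step 1 shows that $|W\cap U_1|=N+o(r)$, and the first assertion follows.

\smallskip
{\it Step 3: incomplete layers.} The {\it size} of a layer of $F$ is its number of good vertices. Fix $i\leq j$ and $0<A_0<A$. Let $a_1\geq a_2\geq\dots$ be the sizes of those layers orthogonal to $\e_i$ whose size is at most $A_0k^{j-1}$. Each of these layers misses $B_j$ or contains at least $(A-A_0-o(1))k^{j-1}$ points of $B_j\setminus W$. Hence $p:=\sum a_t=O(r)$. By (\ref{remove}) and (\ref{reduce}), the sum of $\Delta$ over these layers, and therefore also $\sum P_{j-1}(a_t)$, is at most
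\begin{equation}\label{layers}
P_j(n_j)-P_j(n_j-p)+o(r/k).
\end{equation}
In case (I), the quantity (\ref{layers}) is $\lambda p/k+o(r/k)$, whereas $P_{j-1}(a_t)\geq(j-1)A_0^{-1/(j-1)}a_t/k$. So $p=o(r)$.

In case (II), let $\bar a_t$ and $\bar p$ be the limits of $a_t/r$ and $p/r$. The sums $\sum\psi(a_t/r)$ are bounded, and $\psi(s)/s\to\infty$ as $s\to0$, so $\sum\bar a_t=\bar p$. Now (\ref{fine}) gives $\Psi_A(\rho-\bar p)+\sum\psi(\bar a_t)\leq\Psi_A(\rho)$. Add a large multiple of $\psi(A)$ to both sides and apply (\ref{concave}). It follows that $\bar p=0$ or $\bar p=\bar a_1=\rho$.

Thus these layers have total size $o(r)$, except that in case (II) one of them may have size $(\rho+o(1))k^{j-1}$. Call such a layer a {\it plate}. By (\ref{layers}), a plate $F^*$ satisfies
\begin{equation}\label{plate}
\Delta(F^*)=(\psi(\rho)+o(1))k^{j-2}.
\end{equation}
Let $q\leq j$ be the number of plates in all directions, so $q=0$ in case (I).

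Put $A_1:=(\rho+A)/2$. For $i\leq j$, let $I_i'$ be the smallest interval containing the positions of all layers orthogonal to $\e_i$ of size at least $A_1k^{j-1}$. By Lemma~\ref{few}(b), every layer at a position in $I_i'$ contains at least $(A_1-o(1))k^{j-1}$ points of $V$. Hence $|I_i\triangle I_i'|=O(r/k^{j-1})$. If $j<d$, then a layer at a position outside $I_i^{j+1}$ has size $O(r/k)$, because the lines through it parallel to $\e_{j+1}$ miss $U$. So $I_i'$ and the position of any plate orthogonal to $\e_i$ lie in $I_i^{j+1}$.

Replace the sides of $B_j$ by the $I_i'$. The new tower satisfies the hypotheses of Lemma~\ref{few}, so Step 1 applies to it, with $\ccc$ chosen anew. Up to $o(r)$ points, $(W\cap F)\setminus B_j$ now consists of the $q$ plates, each lying over a facet. Since $b=o(r)$, for every $A_0<A$ only $o(r/k^{j-1})$ layers that meet $B_j$ have size at most $A_0k^{j-1}$. The part of a plate over its facet meets such a layer in $O(k^{j-2})$ points, and the same holds for any other layer that meets $B_j$. Letting $A_0\to A$ slowly, we conclude that
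\begin{equation}\label{full}
\text{all but $o(r/k^{j-1})$ layers contain $o(k^{j-1})$ points of $B_j\setminus W$.}
\end{equation}

\smallskip
{\it Step 4: missing points.} Put $w:=|B_j\setminus W|=O(r)$. Let $\sigma_0:=0$, and let $\sigma_q:=\psi(\rho)+(q-1)\lambda\rho$ for $q\geq1$. We claim that
\begin{equation}\label{lower}
\Delta(F)\geq D_j(B_j)-\lambda'w/k+\sigma_qk^{j-2}-o(r/k).
\end{equation}
Let $F^*$ be one of the plates; if $q=0$, omit it from what follows. Iterate (\ref{slice}), beginning with the direction orthogonal to $F^*$. For every $\z\in B_j$ this gives
$$\Delta(F)\geq\Delta(F^*)+\sum_{i\leq j}\left|\{\x\in(W\cap F)\setminus F^*\mid x_i=z_i\}\right|.$$
Fix a small $\eta>0$, remove $\lceil\eta k\rceil$ points from both ends of each $I_i$, and average over $\z$ in the trimmed box. A point $\x$ contributes $\nu(\x)/((\beta_j-2\eta+o(1))k)$, where $\nu(\x)$ is the number of its coordinates that lie in the trimmed intervals. The whole of $B_j$ would contribute exactly $D_j(B_j)$. All but $O(\eta r)$ good vertices of the other plates have $\nu=j-1$. So (\ref{lower}) follows on letting $\eta\to0$, once we show that all but $O(\eta r)+o(r)$ points of $B_j\setminus W$ have $\nu\leq j-2$.

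Call a line in $F$ {\it sparse} if it contains at least $\eta k$ points of $B_j\setminus W$. Discard the $o(r)$ bad vertices, and the $O(\eta r)$ points of $B_j\setminus W$ on lines that are neither regular nor sparse. Let $\x$ be a remaining point, so $\x\notin V$. A regular line through $\x$ has no good vertex on one side of $\x$. Hence $\x$ lies on at least $\nu(\x)$ sparse lines.

Any $j-1$ lines in $F$ through $\x$ lie in one layer. The layers excluded in (\ref{full}) contain $o(r)$ points of $B_j$. Any other layer contains $w_0=o(k^{j-1})$ points of $B_j\setminus W$, and so it has at most $w_0/(\eta k)$ sparse lines in each direction. For $j=2$ it has none. For $j\geq3$, the Loomis--Whitney inequality shows that at most $(w_0/(\eta k))^{\frac{j-1}{j-2}}=o(w_0)$ points lie on $j-1$ of them. Summing over the layers proves (\ref{lower}).

\smallskip
{\it Step 5: conclusion.} If two sides of $B_j$ differ by at least $2$, move one unit from the longer to the shorter. This increases the volume, and it increases $D_j$ by $(\lambda'+o(1))/k$ times as much. Repeating this, we reach a pseudo-cube $Q\geq|B_j|$, with $Q\sim|B_j|$ and
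$$D_j(B_j)=P_j(Q)-(\lambda'+o(1))(Q-|B_j|)/k.$$
Put $w':=w+Q-|B_j|=o(k^j)$. By (\ref{reduce}) and (\ref{lower}),
$$n_j=Q-w'+q\rho k^{j-1}+o(r),\qquad P_j(n_j)\geq P_j(Q)-(\lambda'+o(1))w'/k+\sigma_qk^{j-2}-o(r/k).$$
Since $\lambda'<\lambda$, (\ref{slope}) gives $w'=o(r)+O(k^{j-1})$. Together with (\ref{reduce}) and Step 3, this proves (I).

In case (II), let $w'/r\to y\geq0$. As $n_j-Q_j\sim\rho k^{j-1}$, the last display and (\ref{fine}) give
$$q\rho-y\equiv\rho\pmod A,\qquad\Psi_A(q\rho-y)\geq\sigma_q-\lambda'y.$$
Suppose that $q=0$. Since $\Psi_A'>\lambda'$ almost everywhere, the inequality forces $y=0$, which contradicts the congruence. So $q\geq1$. The congruence then gives $\Psi_A(q\rho-y)=\sigma_q-\lambda y$. Hence $y=0$ and $(q-1)\rho/A\in\Ze$, and genericity forces $q=1$.

Thus $V$ differs in $o(r)$ points from the union of $U$ and the good vertices of one plate. This plate is adjacent to $B_j$, because by Lemma~\ref{few}(b) a layer between them would have size at least $(\rho-o(1))r$, contrary to Step 3. By (\ref{plate}) and Lemma~\ref{cube}, its vertices differ in $o(r)$ points from a box over the facet whose sides are asymptotic to $\beta_{j-1}k$. Taking this box as $B_{j-1}$ proves (II).
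\end{proof}

We can now finish the proof. By Lemmas~\ref{start} and~\ref{cube}, there is a $d$-tower $U$ with $|V\triangle U|=o(k^d)$. Suppose that $j\geq2$ and that $U$ is a $j$-tower with $|V\triangle U|=o(k^j)$. Keep the other boxes fixed, and choose $B_j$, subject to the required inclusions, so as to minimize $|V\triangle U|$. The result is again a $j$-tower. By minimality and Lemma~\ref{improve}(I), $|V\triangle U|=O(k^{j-1})$. If $j\geq3$, then Lemma~\ref{improve}(II) lets us continue with $j-1$ in place of $j$.

We end with a $2$-tower satisfying $|V\triangle U|=O(k)$. Lemma~\ref{few}(c) then gives $b=o(k)$, so $b<n_1$ for large $n$. By (\ref{remove}) and (\ref{rec}),
$$D\geq P_d(n-b)=P_d(n).$$
This proves Theorem~\ref{exact}.

\section{Proof of Corollary~\ref{density}}

As $n_j$ runs between two consecutive $j$-dimensional pseudo-cubes, $n_{j-1}$ runs through $0,1,\dots,Q_j^+-Q_j-1$. So, by induction on $j$, the proportion of integers between two consecutive large $d$-dimensional pseudo-cubes that are not $\varepsilon$-generic is $O(\varepsilon)$, with a constant depending only on $d$. Since $\varepsilon$ is arbitrary, Theorem~\ref{exact} gives the first assertion.

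A vertex of the convex hull of the centers has degree at most $d$, by Lemma~\ref{circuits}. Deleting it shows that $dn-c_{LS}(n,d)$ is nondecreasing in $n$. Let $0<\delta<1$. If $\varepsilon$ is small and $n$ is large, then there is an $\varepsilon$-generic $n'$ with $n-\delta n^{\frac{d-1}d}\leq n'\leq n$. By Theorem~\ref{exact} and (\ref{fine}),
$$0\leq c_{LS}(n,d)-c_{\Ze^d}(n)\leq P_d(n)-P_d(n')\leq\left((d-1)\delta^{\frac{d-2}{d-1}}+o(1)\right)n^{\frac{d-2}d}.$$
Letting $\delta\to0$ proves the second assertion.

\end{document}
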